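\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Sq}{\mathrm{Sq}}

\begin{document}
\title{Coniveau filtrations and linear sections of joins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kameko's theorem that coniveau and strong coniveau can differ on the third mod $2$ cohomology group of a smooth projective complex variety. The example is a Fano sixfold, and the method extends to odd primes.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex variety and $A$ an abelian group. The classes in $H^i(X;A)$ supported in codimension $\geq c$ form a subgroup $N^cH^i(X;A)$, and are said to have coniveau $\geq c$. The proper pushforwards of classes on smooth varieties of dimension $\leq \dim X-c$ generate a subgroup $\tilde N^cH^i(X;A)$ of it, whose elements are said to have strong coniveau $\geq c$. For $A=\Z$, Benoist and Ottem \cite{BO} found the first projective varieties on which these subgroups differ, and Ottem and Rennemo \cite{OR} found Fano examples. Benoist and Ottem left open the case $A=\Z/2$, $i=3$, $c=1$, which Kameko \cite{Kameko} settled with varieties of dimension $>10$. We give a simpler proof of his theorem, in the following form.

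\begin{theorem}\label{theorem:1.1}
Some smooth projective complex variety $X$ satisfies
\[
\tilde N^1H^3(X;\Z/2)\neq N^1H^3(X;\Z/2).
\]
One can take $X$ to be a Fano variety of dimension $6$.
\end{theorem}

Our $X$ is a general linear section of the join of the Lagrangian Grassmannian $LG(3,6)$ and the second Veronese embedding of $\PP^6$. In low degrees it has the cohomology of a $\C^*$-bundle over $LG(3,6)\times\PP^6$. On this bundle, the relation $c_1^2=2c_2$ between the tautological Chern classes produces a class $x$ of degree $3$ with $\Sq^1x=c_2$ and $\Sq^2\Sq^1x=c_3$ modulo $2$. The class $x$ has coniveau $\geq1$ because it vanishes over the open cell of the base. It has strong coniveau $<1$ because $c_3$ is not in the image of $\Sq^1$.

The proof in \cite{Kameko} rests on three substantial results: Ekedahl's approximation of classifying spaces \cite{Ekedahl}; the computation of $H^*(BPU(4);\Z/2)$ by Kono and Mimura \cite{KM}; and the fact that torsion classes in $H^3(X;\Z)$ have coniveau $\geq 1$, a consequence of the Merkurjev--Suslin theorem. We need none of them. We quote the Lefschetz theorem for smooth quasi-projective varieties, the Wu formula, and the classical presentation of $H^*(LG(3,6);\Z)$.

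Several ideas are borrowed. Obstructing strong coniveau by the Wu formula is due to Benoist and Ottem. Kameko's obstruction is that $Q_2x\in\mathrm{Im}\,Q_1$ for $x\in\tilde N^1H^3$, where the $Q_i$ are the Milnor operations. Ours amounts to its lower analogue $Q_1x\in\mathrm{Im}\,Q_0$. This says nothing about reductions of integral classes, such as his class, so it requires a different example. The comparison of a section of a join with a $\C^*$-bundle comes from Deligne's treatment of the connectedness theorem \cite[\S\S3, 9]{FL}. Here it serves to extract a root of a line bundle, as in Bloch and Gieseker \cite{BG}. Avoiding a small bad locus by a general linear section is the device of Godeaux and Serre, also used in \cite{Ekedahl}.

Kameko expected similar examples at odd primes, but his approach would need the mod $p$ cohomology of $BPU(p^2)$. Replacing $LG(3,6)$ by a toric variety gives them directly.

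\begin{theorem}\label{theorem:1.2}
For each odd prime $p$, some smooth projective complex variety $X$ of dimension $2p+2$ satisfies $\tilde N^1H^3(X;\Z/p)\neq N^1H^3(X;\Z/p)$.
\end{theorem}

Sections~\ref{sec2} and \ref{sec3} contain criteria for coniveau $\geq1$ and for strong coniveau $<1$. Section~\ref{sec4} applies them to prove Theorem~\ref{theorem:1.1}. Section~\ref{sec5}, on which nothing earlier depends, treats odd primes.

Throughout, varieties are complex and irreducible, and cohomology is singular cohomology for the complex topology. The space $\PP(V)$ parametrizes lines in $V$. By the $\C^*$-bundle of a line bundle we mean the complement of its zero section. We omit from the notation pullbacks along projections of products and bundles.

\section{A criterion for coniveau $\geq1$}\label{sec2}

In this section, we define coniveau $\geq 1$ and show that it is automatic for classes coming from certain $\C^*$-bundles.

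\subsection{Definition of coniveau}
For a smooth variety $X$, the group $N^1H^3(X;A)$ consists of the classes in $H^3(X;A)$ that restrict to zero on some nonempty Zariski open subset.

\subsection{The criterion}
The following observation is all we need.

\begin{proposition}\label{proposition:2.1}
Let $\pi\colon U\to B$ be the $\C^*$-bundle of a line bundle on a smooth variety, and let $B_0\subset B$ be a Zariski open subset isomorphic to an affine space. Let $g\colon X\to U$ be a morphism from a smooth variety whose image meets $U_0=\pi^{-1}(B_0)$. Then $g^*x\in N^1H^3(X;A)$ for every $x\in H^3(U;A)$.
\end{proposition}

\begin{proof}
As $B_0$ is contractible, $U_0$ is homotopy equivalent to a circle, so $H^3(U_0;A)=0$. Hence $g^*x$ vanishes on the nonempty Zariski open set $g^{-1}(U_0)$.
\end{proof}

\section{A criterion for strong coniveau $<1$}\label{sec3}

In this section, we first record how $\Sq^1$ and $\Sq^2$ interact with pushforwards. We then define strong coniveau $\geq 1$ and derive the obstruction.

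\subsection{Steenrod operations and pushforwards}
Let $\rho$ denote reduction modulo $2$, and let $\delta\colon H^i(-;\Z/2)\to H^{i+1}(-;\Z)$ be the connecting homomorphism. The kernel of $\rho$ consists of the multiples of $2$, the image of $\delta$ consists of the classes killed by $2$, and $\Sq^1=\rho\delta$.

Let $f\colon Y\to X$ be a proper morphism of smooth varieties, and put $N_f=f^*T_X-T_Y$. The Wu formula \cite[Satz~3.2]{AH}, \cite[Proposition~3.2]{BO} states that
\[
\Sq(f_*a)=f_*\bigl(\Sq(a)\,w(N_f)\bigr)\qquad\text{for } a\in H^*(Y;\Z/2),
\]
where $\Sq$ is the total Steenrod square and $w$ the total Stiefel--Whitney class. Since $N_f$ is complex, $w_1(N_f)=0$, and $w_2=w_2(N_f)=\rho(c_1(N_f))$ satisfies $\Sq^1w_2=0$. Thus
\begin{equation}\label{eq:wu}
\Sq^1f_*a=f_*\Sq^1a,\qquad \Sq^2f_*a=f_*(\Sq^2a+w_2a).
\end{equation}

\subsection{Definition of strong coniveau}
The group $\tilde N^1H^3(X;A)$ is generated by the images of the maps $f_*\colon H^{3-2j}(Y;A)\to H^3(X;A)$, where $f\colon Y\to X$ is proper, $Y$ is smooth and $j=\dim X-\dim Y\geq1$. For degree reasons, only $j=1$ contributes.

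\subsection{The criterion}
The obstruction lies in degree $6$.

\begin{proposition}\label{proposition:3.1}
Let $X$ be a smooth variety and $x\in H^3(X;\Z/2)$. If $\Sq^2\Sq^1x\notin\Sq^1H^5(X;\Z/2)$, then $x\notin\tilde N^1H^3(X;\Z/2)$.
\end{proposition}

\begin{proof}
The classes $x$ with $\Sq^2\Sq^1x\in\Sq^1H^5(X;\Z/2)$ form a subgroup. It suffices to show that it contains each generator $f_*y$, where $y\in H^1(Y;\Z/2)$. We have $\Sq^1y=y^2$, and the Cartan formula gives $\Sq^2(y^2)=y^4=\Sq^1(y^3)$. By \eqref{eq:wu},
\[
\Sq^2\Sq^1f_*y=\Sq^2f_*(y^2)=f_*(y^4+w_2y^2)=\Sq^1f_*(y^3+w_2y).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{theorem:1.1}}\label{sec4}

In this section, we first approximate certain $\C^*$-bundles by projective varieties. Next, we compute the low-degree cohomology of one such bundle. The theorem then follows from Propositions~\ref{proposition:2.1} and \ref{proposition:3.1}.

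\subsection{Approximation of a $\C^*$-bundle}
We use the Lefschetz theorem in the following form \cite[Part~II, \S\S1.1--1.2]{GM}. Let $U$ be a smooth, locally closed subvariety of dimension $d$ in a projective space, and let $\Lambda$ be a general linear subspace of codimension $d-n$, where $1\leq n<d$. Then the pair $(U,U\cap\Lambda)$ is $n$-connected. In particular, $U\cap\Lambda$ is connected and $H^i(U,U\cap\Lambda;A)=0$ for $i\leq n$.

\begin{proposition}\label{proposition:4.1}
Let $k,n\geq1$, and let $L$ be a very ample line bundle on a smooth projective variety $M$ of dimension $m\geq n$. Let $U$ be the $\C^*$-bundle of $L\boxtimes\OO(-k)$ on $M\times\PP^n$, and let $U_0\subset U$ be a nonempty Zariski open subset. Then $U$ contains a smooth projective variety $X$ of dimension $n$ which meets $U_0$, and for which the restriction $H^i(U;A)\to H^i(X;A)$ is bijective for $i<n$ and injective for $i=n$, for every $A$.
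\end{proposition}

\begin{proof}
Embed $M$ in $\PP(V)$ by $L$, and $\PP^n$ in $\PP(W)$ by $\OO(k)$. Let $J\subset\PP(V\oplus W)$ be their join, that is, the projectivization of the product of their affine cones. It is a projective variety of dimension $m+n+1$. A point of $U$ consists of lines $\ell\subset V$ and $\ell'\subset W$, belonging to $M$ and $\PP^n$, together with an isomorphism $\ell\to\ell'$. Taking the graph of this isomorphism identifies $U$ with $J-(M\sqcup\PP^n)$.

Let $\Lambda$ be a general linear subspace of codimension $m+1$. It misses $M\sqcup\PP^n$, which has dimension $m$. So $X=J\cap\Lambda=U\cap\Lambda$ is projective, and it is smooth of dimension $n$ by Bertini's theorem. It meets $U_0$ because $(J-U_0)\cap\Lambda$ has dimension $<n$. The Lefschetz theorem shows that $X$ is connected and gives the assertion on cohomology.
\end{proof}

Suppose that $H^*(M;\Z)$ vanishes in odd degrees. Then so does $H^*(M\times\PP^n;\Z)$. Writing $h$ for the hyperplane class of $\PP^n$, the Gysin sequence of $U\to M\times\PP^n$ gives
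\begin{equation}\label{eq:gysin}
H^{\mathrm{even}}(U;\Z)=H^*(M;\Z)[h]/(h^{n+1},\ c_1(L)-kh).
\end{equation}

\subsection{Cohomology of a $\C^*$-bundle over $LG(3,6)\times\PP^6$}
Let $M=LG(3,6)$ be the variety of Lagrangian subspaces of a $6$-dimensional symplectic vector space. It is smooth and projective of dimension $6$, and the graphs of symmetric $3\times3$ matrices form an open subset $\C^6\subset M$. Let $E$ be the tautological quotient bundle, of rank $3$, and put $c_i=c_i(E)$. The line bundle $L=\det E$ gives the Pl\"ucker embedding. Borel's presentation \cite{Borel} (see also \cite[\S1]{KT}) reads
\[
H^*(M;\Z)=\Z[c_1,c_2,c_3]/(c_1^2-2c_2,\ c_2^2-2c_1c_3,\ c_3^2),
\]
the relations being the components of $c(E)c(E^*)=1$.

For the rest of this section, $U$ is the $\C^*$-bundle of $L\boxtimes\OO(-2)$ on $M\times\PP^6$.

\begin{proposition}\label{proposition:4.2}
There is a class $x\in H^3(U;\Z/2)$ such that $\Sq^2\Sq^1x\notin\Sq^1H^5(U;\Z/2)$.
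\end{proposition}

\begin{proof}
By \eqref{eq:gysin}, the ring $H^{\mathrm{even}}(U;\Z)$ is generated by $c_1,c_2,c_3,h$, and its only defining relations of degree $\leq6$ are $c_1=2h$ and $c_1^2=2c_2$. Put $\gamma=c_2-2h^2$. In degrees $\leq6$, the ring then agrees with $\Z[h,\gamma,c_3]/(2\gamma)$. In particular,
\begin{equation}\label{eq:h6}
H^6(U;\Z)=\Z\, c_3\oplus\Z\, h^3\oplus(\Z/2)\, h\gamma.
\end{equation}

Since $2\gamma=0$, there is a class $x\in H^3(U;\Z/2)$ with $\delta x=\gamma$, and so $\Sq^1x=\rho(c_2)$. Let $t_1,t_2,t_3$ be the Chern roots of $E$. Applying the Cartan formula to $c_2=\sum_{i<j}t_it_j$ and using $c_1=2h$, we get
\[
\Sq^2\Sq^1x=\rho\Bigl(\sum_{i\neq j}t_i^2t_j\Bigr)=\rho(c_1c_2-3c_3)=\rho(c_3).
\]
If this were equal to $\Sq^1z=\rho(\delta z)$, then $c_3-\delta z$ would be divisible by $2$. But $\delta z$ is torsion, so the first coordinate of $c_3-\delta z$ in \eqref{eq:h6} is $1$.
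\end{proof}

\subsection{Proof of Theorem~\ref{theorem:1.1}}
It remains to restrict $x$ to a projective subvariety.

\begin{proof}[Proof of Theorem~\ref{theorem:1.1}]
Let $U_0\subset U$ be the preimage of $\C^6\times\C^6\subset M\times\PP^6$. Let $g\colon X\to U$ be the inclusion of the sixfold given by Proposition~\ref{proposition:4.1} with $k=2$ and $n=6$, and take $x$ as in Proposition~\ref{proposition:4.2}. By Proposition~\ref{proposition:2.1}, we have $g^*x\in N^1H^3(X;\Z/2)$.

Suppose that $\Sq^2\Sq^1g^*x\in\Sq^1H^5(X;\Z/2)$. As $g^*$ is surjective in degree $5$, we have $g^*\Sq^2\Sq^1x=g^*\Sq^1z$ for some $z\in H^5(U;\Z/2)$. As $g^*$ is injective in degree $6$, this gives $\Sq^2\Sq^1x=\Sq^1z$, contrary to the choice of $x$. Hence $g^*x\notin\tilde N^1H^3(X;\Z/2)$ by Proposition~\ref{proposition:3.1}, and the two subgroups differ.

To see that $X$ is Fano, let $H$ be the pullback of $\OO_{\PP^6}(1)$ to $U$. The hyperplane bundle of the join restricts on $U$ to $L\cong H^{2}$. Since $T_M=\mathrm{Sym}^2E$, we have $K_M=L^{-4}$, so $K_U=L^{-4}\otimes H^{-7}=H^{-15}$. Now $X$ is cut out by seven hyperplanes, so $K_X=H^{-1}|_X$ by adjunction, and $H|_X$ is ample.
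\end{proof}

\section{Proof of Theorem~\ref{theorem:1.2}}\label{sec5}

In this section, we prove the analogues of Propositions~\ref{proposition:3.1} and \ref{proposition:4.2} for an odd prime $p$, and conclude as before. We put $n=2p+2$. The maps $\rho$ and $\delta$ now refer to $\Z/p$, the Bockstein operation is $\beta=\rho\delta$, and $P^1$ is the first reduced power.

\subsection{The mod $p$ criterion}
The operation $P^1\beta$ takes the place of $\Sq^2\Sq^1$.

\begin{proposition}\label{proposition:5.1}
Let $X$ be a smooth variety and $x\in H^3(X;\Z/p)$. If $P^1\beta x\notin\beta H^{n-1}(X;\Z/p)$, then $x\notin\tilde N^1H^3(X;\Z/p)$.
\end{proposition}

\begin{proof}
Consider a generator $f_*y$ with $y\in H^1(Y;\Z/p)$. The map $f_*$ is the Thom isomorphism of a complex vector bundle $\nu$ stably equivalent to $N_f$, followed by a collapse map and an even desuspension. The last two commute with $\beta$ and $P^1$. The Thom class $\tau$ of $\nu$ is integral, so $\beta\tau=0$. By the splitting principle, $P^1\tau=q\tau$, where $q$ is the reduction of the sum of the $(p-1)$-th powers of the Chern roots of $\nu$. In particular, $\beta q=0$. Thus $\beta f_*=f_*\beta$ and $P^1f_*a=f_*(P^1a+qa)$. As $\beta y$ has degree $2$,
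\[
P^1\beta f_*y=f_*\bigl((\beta y)^p+q\,\beta y\bigr)=\beta f_*\bigl((\beta y)^{p-1}y+qy\bigr).\qedhere
\]
\end{proof}

\subsection{Cohomology of a $\C^*$-bundle over a toric variety}
Let $a,b$ be the hyperplane classes of $\PP^n\times\PP^n$, and put
\[
M=\PP(\OO\oplus\OO(1,0))\times_{\PP^n\times\PP^n}\PP(\OO\oplus\OO(1,p)).
\]
This variety contains $\C^{2n+2}$ as an open subset. With $s,r$ the relative hyperplane classes of the two factors, the projective bundle formula gives
\[
H^*(M;\Z)=\Z[a,b,s,r]/\bigl(a^{n+1},\ b^{n+1},\ s(s+a),\ r(r+a+pb)\bigr).
\]
For a large multiple $\alpha$ of an ample class, there is a very ample line bundle $L$ with $c_1(L)=r-s+p\alpha$. Let $U$ be the $\C^*$-bundle of $L\boxtimes\OO(-p)$ on $M\times\PP^n$.

\begin{proposition}\label{proposition:5.2}
There is a class $x\in H^3(U;\Z/p)$ such that $P^1\beta x\notin\beta H^{n-1}(U;\Z/p)$.
\end{proposition}

\begin{proof}
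In \eqref{eq:gysin}, replace the generators $h,a,b$ by $u=h-\alpha$, $t=s+a$ and $v=u+b$. The defining relations of degree $\leq n$ become
\[
r=s+pu,\qquad st=0,\qquad (s+pu)(t+pv)=0.
\]
So in degrees $\leq n$, the ring $H^{\mathrm{even}}(U;\Z)$ agrees with $\Z[s,t,u,v]/(st,p\gamma)$, where $\gamma=sv+tu+puv$. Choose $x$ with $\delta x=\gamma$. Then
\[
P^1\beta x=\rho(\xi),\qquad \xi=sv^p+tu^p+s^pv+t^pu.
\]

Suppose that $\rho(\xi)=\beta z$, and represent $\delta z$ by a polynomial $w$. Since $p\,\delta z=0$, we have $pw=Fst+pG\gamma$ for some integral polynomials $F,G$. Then $p$ divides $F$, so $w\in(st,\gamma)$. As the class of $\xi-w$ is divisible by $p$, the reduction of $\xi$ lies in the ideal $(st,\,sv+tu)$ of $(\Z/p)[s,t,u,v]$. Taking the terms of total degree one in $s,t$, we get
\[
sv^p+tu^p=(sv+tu)R
\]
for some $R\in(\Z/p)[u,v]$. This forces $v^{p-1}=R=u^{p-1}$, which is absurd.
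\end{proof}

\subsection{Proof of Theorem~\ref{theorem:1.2}}
We restrict to a projective subvariety once more.

\begin{proof}[Proof of Theorem~\ref{theorem:1.2}]
Apply Proposition~\ref{proposition:4.1} with $k=p$, taking for $U_0$ the preimage of $\C^{2n+2}\times\C^n$. Let $g\colon X\to U$ be the resulting inclusion, and take $x$ as in Proposition~\ref{proposition:5.2}. Then $g^*x\in N^1H^3(X;\Z/p)$ by Proposition~\ref{proposition:2.1}. Since $g^*$ is surjective in degree $n-1$ and injective in degree $n$, we have $P^1\beta g^*x\notin\beta H^{n-1}(X;\Z/p)$. Hence $g^*x\notin\tilde N^1H^3(X;\Z/p)$ by Proposition~\ref{proposition:5.1}.
\end{proof}

\end{document}
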